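\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label={(\roman*)}}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\Visit}{\textnormal{\textbf{Visit}}}
\newcommand{\Batch}{\textnormal{\textbf{BatchVisit}}}

\begin{document}
\title[Faster memory-efficient face iterators]{Faster memory-efficient face iterators for polyhedra\\ and for arbitrary finite lattices}
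\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kliem and Stump iterate over a locally branched lattice~$\P$ of length~$r$, with $m$ coatoms and input size~$\alpha$, in time $\O(\alpha\, m\,|\P|)$ and memory $\O(\alpha r)$.
We remove both the factor~$m$ and the hypothesis: the elements and cover relations of any finite lattice can be listed in time $\O(\alpha\,|\P|)$, with working memory linear in the number~$N$ of rows and columns of the incidence matrix.
A second deterministic iterator goes below the size of this matrix, which can be quadratic in~$N$. With polynomial memory and a polynomial additive overhead, it takes time $\O(N^{1+\eps})$ per cover relation.
Like the iterator of Kliem and Stump, both can ignore the elements contained in prescribed sets.
For this problem we show, under the strong exponential time hypothesis, that the exponents of~$\alpha$ and~$N$ cannot be lowered below one, even for face lattices of polytopes.
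\end{abstract}

\maketitle

\section{Introduction}

A \defn{face iterator} lists the elements of a finite lattice~$\P$, such as the face lattice of a polytope, from an incidence matrix and without storing the lattice.
The input consists of $m$ subsets of an $n$-element set whose intersections form~$\P$, and of $k\geq0$ \defn{ignored sets}. Elements contained in an ignored set are to be left out.
We write $N=n+m+k$, we denote by $\alpha=\O(N^2)$ the size of the input, and by~$r$ the length of~$\P$.

\medskip

J.~Kliem and C.~Stump~\cite[Theorems~3.6 and~4.1]{KS} gave an iterator with runtime $\O(\alpha\cdot m\cdot|\P|)$ and memory $\O(\alpha\cdot r)$.
It requires~$\P$ to be \defn{locally branched}, meaning that no interval has exactly three elements.
We prove the following results, of which the first two hold for all finite lattices and include the computation of the cover relations.
\begin{itemize}
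\setlength{\itemsep}{3pt}
\item There is an iterator with runtime $\O(\alpha\cdot|\P|)$ and working memory $\O(N)$, see Theorem~\ref{thm:runtime}.
\item For every $\eps>0$, there is a deterministic iterator with polynomial memory which takes time $\O(N^{1+\eps})$ per cover relation, plus a polynomial in~$N$ overall. With memory $\O(N^2\cdot r)$, the bound of~\cite{KS} for dense input, the time per cover relation is $\O(N^{1.372})$. See Theorem~\ref{thm:batch} and Corollary~\ref{cor:almostlinear}.
\item Under the strong exponential time hypothesis, no algorithm has runtime $\O(\alpha^{1-\eps}(nm)^C|\P|+\alpha^C)$ for constants $\eps>0$ and~$C$. This holds for face lattices of polytopes and with unlimited memory, see Theorem~\ref{thm:lower}.
\end{itemize}
The exponents of~$\alpha$ and~$N$ are thus conditionally optimal for the problem considered in~\cite{KS}.
The lower bound uses ignored sets, and the almost linear bound is in general per cover relation rather than per element, see Remark~\ref{rem:open}.

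\medskip

The case $k=0$ has a long history.
The algorithms of B.~Ganter~\cite{Ganter} and of V.~Kaibel and M.~E.~Pfetsch~\cite{KP} take time $\O(\alpha\cdot\min(n,m))$ per element.
L.~Nourine and O.~Raynaud~\cite{NR} obtain $\O(N\cdot\min(n,m))$ per element, but keep the entire lattice in memory.
The problem is also a special case of listing the maximal cliques of a graph on~$N$ vertices. With polynomial memory, this takes time $\O(N^{2.38})$ per element by K.~Makino and T.~Uno~\cite{MU}, and $\O(N^{2.094})$ after polynomial preprocessing by C.~Comin and R.~Rizzi~\cite{CR}.

\medskip

We use several known ideas.
Lower covers are found as maximal intersections as in~\cite{Bordat,KP}, and repetitions are avoided by forbidding finished faces as in~\cite{KS}.
Counters are updated along set differences as in~\cite{BBS,ZG}. The closest of these is the polynomial-memory algorithm of A.~Berry, J.-P.~Bordat and A.~Sigayret~\cite{BBS}, whose bound has a term cubic in~$N$ for each maximal chain traversed.
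A depth-first search that is batched for rectangular matrix multiplication appears in~\cite{CR}. There, a node needs a quadratic number of entries of a matrix product, whereas a cover relation needs only~$N$ entries here.

\section{Formal framework}
\label{sec:framework}

Let $c_1,\dots,c_{m+k}$ be subsets of $[n]=\{1,\dots,n\}$.
The first~$m$ are the \defn{generators} and the others are the ignored sets.
The intersections of generators, including the empty intersection $\hat1=[n]$, form a lattice~$\P$ under inclusion.
We write~$\prec$ for its cover relation and assume that its length~$r$ is positive.
For $a\in[n]$, let $\deg(a)$ be the number of indices $l\in[m+k]$ with $a\in c_l$. The size of the input is
\[
  \alpha=N+\sum_{l\in[m+k]}|c_l|=N+\sum_{a\in[n]}\deg(a).
\]

\begin{definition}
An element of~$\P$ is \defn{admissible} if it is contained in no ignored set. We denote by
\begin{itemize}
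\item $\varphi$ the number of admissible elements,
\item $\varphi^+$ the number of elements that are admissible or lower covers of admissible elements,
\item $\eta$ the number of cover relations $x\prec y$ with~$y$ admissible.
\end{itemize}
\end{definition}

We assume that~$\hat1$ is admissible, as otherwise there is nothing to list.
The \defn{profile} of a set $y\subseteq[n]$ is the vector~$p_y$ with entries $p_y(l)=|y\cap c_l|$ for $l\in[m+k]$.
Profiles replace all subset checks, because for $x\subseteq y$ we have
\begin{equation}\label{eq:profile}
  x\subseteq c_l\ \Leftrightarrow\ p_x(l)=|x|
  \qquad\text{and}\qquad
  y\cap c_l\subseteq x\ \Leftrightarrow\ p_x(l)=p_y(l).
\end{equation}
A \defn{candidate} of $y\in\P$ is an index $j\in[m]$ with $y\not\subseteq c_j$.

\begin{lemma}\label{lem:covers}
The following hold in~$\P$.
\begin{enumerate}
\item\label{it:max} The lower covers of~$y$ are the inclusion maximal sets among the $y\cap c_j$ for candidates~$j$ of~$y$.
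\item\label{it:disjoint} For fixed~$x$, the sets $y\setminus x$ with $x\prec y$ are pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
An element $z\subsetneq y$ is an intersection of generators, one of which does not contain~$y$. Hence $z\subseteq y\cap c_j\subsetneq y$ for some candidate~$j$, which gives~\ref{it:max}.
Two distinct upper covers of~$x$ have meet~$x$, and the meet is the intersection. This gives~\ref{it:disjoint}.
\end{proof}

In particular, we have
\begin{equation}\label{eq:counts}
  \varphi\leq\varphi^+\leq|\P|,\qquad \varphi^+\leq\eta+1,\qquad \eta\leq m\cdot\varphi,
\end{equation}
and $\varphi=\varphi^+=|\P|$ if $k=0$.

\begin{lemma}\label{lem:greedy}
Let $L$ be a list of candidates of~$y$ such that every lower cover of~$y$ equals $y\cap c_j$ for some $j\in L$. Suppose that~$L$ is sorted by decreasing value of~$p_y$.
Repeat the following until~$L$ is empty: take its first entry~$j$, produce $x=y\cap c_j$, and remove all~$l$ with $y\cap c_l\subseteq x$ from~$L$.
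Then the sets produced are the lower covers of~$y$, each exactly once.
\end{lemma}

\begin{proof}
A produced set $x=y\cap c_j$ is contained in a lower cover $y\cap c_l$ with~$l$ in the initial list.
If this inclusion were strict, then~$l$ would precede~$j$ and would have been removed in an earlier step. But~$j$ cannot survive a step that removes~$l$. So~$x$ is a lower cover.
It is not produced again, since all indices that give~$x$ are removed with~$j$.
Finally, an index giving a lower cover can only be removed in a step that produces this cover.
\end{proof}

We call~$j$ the \defn{label} of the lower cover~$x$.
For $y\in\P$ and a set $F\subseteq[m+k]$ of \defn{forbidden} indices, put
\[
  \P(y,F)=\{z\in\P\mid z\subseteq y\text{ and }z\not\subseteq c_l\text{ for all }l\in F\}.
\]
This set is non-empty if and only if it contains~$y$.
The admissible elements form the set $\P(\hat1,F_0)$ for $F_0=\{m+1,\dots,m+k\}$.

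\begin{lemma}\label{lem:partition}
Let $y\in\P(y,F)$. Let $x_i=y\cap c_{j_i}$ for $1\leq i\leq t$ be the distinct lower covers of~$y$, in any order, and put $F_i=F\cup\{j_1,\dots,j_{i-1}\}$. Then
\[
  \P(y,F)=\{y\}\sqcup\P(x_1,F_1)\sqcup\dots\sqcup\P(x_t,F_t),
\]
and $\P(x_i,F_i)$ is non-empty if and only if $x_i\in\P(y,F)$.
\end{lemma}

\begin{proof}
For $z\subseteq y$, the conditions $z\subseteq x_i$ and $z\subseteq c_{j_i}$ are equivalent.
Thus $\P(x_i,F_i)$ consists of those $z\in\P(y,F)$ for which~$i$ is the first index with $z\subseteq x_i$. Every $z\neq y$ has such an index.
The last claim holds because the lower covers are pairwise incomparable.
\end{proof}

\subsection{Examples of this framework}

\begin{example}[Finite lattices]
Any finite lattice arises in this way. The ground set consists of its join-irreducible elements, and each meet-irreducible element gives the generator formed by the join-irreducibles below it.
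Transposing the incidence matrix gives the opposite lattice.
\end{example}

\begin{example}[Polytopes and polyhedra]
For a polytope, the generators are the vertex sets of the facets.
An unbounded polyhedron without lines is projectively equivalent to a polytope with one face removed, and this face is an ignored set.
\end{example}

\begin{example}[Polytopal complexes]
Take as generators the vertex sets of the maximal cells and of their facets.
Apart from~$\hat1$ and the empty set, the elements of~$\P$ are then the cells of the complex. The maximal cells need not be treated one at a time.
\end{example}

\begin{remark}
In~\cite{KS}, coatoms contained in an ignored set are omitted from the input. This changes neither the admissible elements nor the cover relations among them.
One may there also suppress all elements containing certain \defn{ignored atoms}. We do this by testing each element before its output, which does not affect our bounds.
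\end{remark}

\section{The algorithm}
\label{sec:algorithm}

The algorithm has two global variables: the set~$F$ of forbidden indices and a set $A\subseteq[m]$ of \defn{active} indices.
It starts with $F=F_0$ and $A=[m]$ and calls $\Visit(\hat1)$.
The purpose of~$A$ is that the list~$L$ need not be stored during a recursive call.

\medskip
\noindent Algorithm $\Visit(y)$
\begin{tabbing}
\qquad\=\qquad\=\qquad\=\kill
\>1\>\textbf{output} the element $y$\\
\>2\>$L:=$ the candidates of $y$ in $A$, by decreasing $p_y$ and then by increasing index\\
\>3\>\textbf{while} $L$ is not empty:\\
\>4\>\>$j:=$ the first entry of $L$;\quad $x:=y\cap c_j$\\
\>5\>\>\textbf{output} the cover relation $x\prec y$\\
\>6\>\>\textbf{if} $x\not\subseteq c_l$ for all $l\in F$:\quad $\Visit(x)$\\
\>7\>\>remove $j$ from $L$ and add it to $F$\\
\>8\>\>remove every $l\in L$ with $y\cap c_l\subseteq x$ from $L$ and from $A$\\
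\>9\>reset $F$ and $A$ to their values at the beginning of this call
\end{tabbing}

\begin{example}[Pentagon lattice]
Let $n=3$, $k=0$, $c_1=\{1,2\}$, $c_2=\{1\}$ and $c_3=\{3\}$. This lattice is not locally branched.
\begin{itemize}
\item At $\hat1$ the list is $(1,2,3)$. The label~$1$ leads to $\{1,2\}$, from where the labels~$2$ and~$3$ lead successively to~$\{1\}$ and~$\emptyset$.
\item Back at~$\hat1$, the index~$1$ becomes forbidden and the index~$2$ becomes inactive. The label~$3$ then leads to~$\{3\}$.
\item At $\{3\}$ the list is $(1)$. The relation $\emptyset\prec\{3\}$ is output, but~$\emptyset$ is not visited again because it is contained in~$c_1$.
\end{itemize}
\end{example}

\subsection{Correctness of the algorithm}

Call a triple $(y,F,A)$ \defn{valid} if $y\in\P(y,F)$ and if every $l\in[m]\setminus A$ has a \defn{witness}, that is, an index $l'\in A\cap F$ with $y\cap c_l\subseteq c_{l'}$.

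\begin{proposition}\label{prop:correct}
If $(y,F,A)$ is valid, then $\Visit(y)$ outputs the elements $z\in\P(y,F)$ and the cover relations $x\prec z$ with $z\in\P(y,F)$, each exactly once.
\end{proposition}

\begin{proof}
We use induction on~$|y|$.
Suppose that a lower cover equals $y\cap c_l$ with~$l$ inactive, and let~$l'$ be a witness.
Since $l'\in F$, we have $y\cap c_l\subseteq y\cap c_{l'}\subsetneq y$, so the cover also equals $y\cap c_{l'}$.
Hence Lemma~\ref{lem:greedy} applies to the list in line~2, and the loop runs through the lower covers $x_1,\dots,x_t$ of~$y$.

Recursive calls restore~$F$ and~$A$. Lines~7 and~8 keep the triple $(y,F,A)$ valid.
Indeed, $y\not\subseteq c_j$, and afterwards~$j$ is both active and forbidden. It is a witness for every index~$l$ deactivated in line~8, and also for every index whose witness was such an~$l$.

In the $i$-th pass, the forbidden set in line~6 is the set~$F_i$ of Lemma~\ref{lem:partition}.
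The call $\Visit(x_i)$ is thus made if and only if $\P(x_i,F_i)$ is non-empty. Its triple is valid, because witnesses for~$y$ are witnesses for $x_i\subseteq y$.
The claim follows from the induction hypothesis and Lemma~\ref{lem:partition}.
\end{proof}

As the initial triple is valid, we obtain the following.

\begin{theorem}\label{thm:correct}
The algorithm outputs the admissible elements of~$\P$ and the cover relations $x\prec y$ with~$y$ admissible, each exactly once.
\end{theorem}

\section{Data structures, memory usage, and runtime}
\label{sec:runtime}

We use a random access machine with words of $\O(\log N)$ bits.
The input consists of the sorted lists~$c_l$ and, for each $a\in[n]$, the list of all~$l$ with $a\in c_l$. Either family of lists is obtained from the other in time and memory $\O(\alpha)$.
The input is only read, and \defn{working memory} refers to all other memory.
Elements are output as sorted lists.

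\begin{theorem}\label{thm:runtime}
The algorithm can be implemented with working memory $\O(N)$ and runtime $\O(\alpha\cdot\varphi^+)$. In particular, the runtime is $\O(\alpha\cdot|\P|)$.
\end{theorem}

\begin{proof}
\emph{Memory.}
We store $F$ and $A$ as arrays of flags. For line~9, one stack records the indices that became forbidden and another those that became inactive.
An index is pushed only when its flag changes, so each stack has at most~$m$ entries.
A suspended call keeps only its current label and the initial heights of the two stacks. There are at most~$n$ suspended calls.

The running call has the following \defn{local data}: the sorted list~$y$, the linked list~$L$, the profile~$p_y$, a working copy~$q$ of~$p_y$, and the histogram
\[
  h(s)=\big|\{l\in F\mid q(l)=s\}\big|\qquad(0\leq s\leq n).
\]
These occupy $\O(N)$ words and are overwritten by a recursive call.
They can be built in time $\O(\alpha)$, both at the start of a call and when it is resumed.
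To see this, note that~$y$ is the intersection of the generators given by the labels of the suspended calls, and these labels are distinct.
The profile is found by one scan of the input, and the candidates are ordered by counting sort.
When a call is resumed with label~$j$, the list~$L$ consists of the active candidates that do not precede~$j$, because every index removed from~$L$ is inactive or an earlier label.

\medskip

\emph{One pass through the loop.}
We merge~$y$ with~$c_j$ to obtain~$x$ and $y\setminus x$. Since $|y|\leq|c_j|+|y\setminus x|$, this and the output in line~5 take time $\O(|c_j|+|y\setminus x|)$.
For each $a\in y\setminus x$ and each~$l$ with $a\in c_l$, we decrease~$q(l)$ by one and update~$h$.
Now $q=p_x$, so by~\eqref{eq:profile} the test in line~6 reads $h(|x|)=0$.
If a recursive call is made, we afterwards rebuild the local data and repeat the merge and the decrements.

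For line~8 we scan~$L$. By~\eqref{eq:profile}, an index~$l$ stays in~$L$ only if~$q(l)$ has been decreased.
The cost of the scan is therefore bounded by the number of decrements plus the number~$\rho$ of removed indices.
Finally, we undo the decrements and keep~$h$ up to date.
Apart from the recursive call and the rebuilding, the pass takes time
\begin{equation}\label{eq:pass}
  \O\Big(|c_j|+\rho+\sum_{a\in y\setminus x}\big(1+\deg(a)\big)\Big).
\end{equation}

\emph{Summation.}
There are~$\varphi$ calls, so the local data are built at most $2\varphi$ times. Together with lines~1 and~9, this costs $\O(\alpha\cdot\varphi)$.
We charge the first two terms of~\eqref{eq:pass} to the upper element~$y$. They sum to $\O(\alpha)$, as the labels in one call are distinct and each index leaves~$L$ only once.
We charge the third term to the lower element~$x$. By Lemma~\ref{lem:covers}\ref{it:disjoint},
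\[
  \sum_{y\,:\,x\prec y}\ \sum_{a\in y\setminus x}\big(1+\deg(a)\big)\leq\sum_{a\in[n]}\big(1+\deg(a)\big)\leq\alpha.
\]
At most $\varphi^+$ elements are charged, and the bound follows.
\end{proof}

\subsection{Computing skeleta}

The next statement removes a factor~$n$ from the corresponding bound in~\cite{KP}.

\begin{corollary}
Given the vertex-facet incidences of a polytope, its faces of dimension at most~$d$ and their cover relations can be listed in time $\O(\alpha\cdot\varphi_{\leq d})$ with working memory $\O(N)$, where $\varphi_{\leq d}$ is the number of these faces.
\end{corollary}

\begin{proof}
Apply the algorithm to the opposite lattice, so that a face is represented by the facets containing it.
A face of dimension~$i$ is visited at depth $i+1$. Let the calls at depth $d+1$ return after line~1.
Then only faces of dimension at most~$d$ are charged in the above proof.
\end{proof}

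\section{Almost linear time per cover relation}
\label{sec:batch}

By~\eqref{eq:profile} and Lemma~\ref{lem:greedy}, each cover relation requires a single profile, and all other work for it takes time $\O(N)$.
A profile is the product of a vector with the incidence matrix. Since this matrix is the same throughout the lattice, many profiles can be computed together.

For an integer $K\geq1$, let~$\omega_K$ be the exponent of multiplying an $N^K\times N$ matrix by an $N\times N$ matrix over~$\mathbb{Q}$.
We have $\omega_K\geq K+1$, and we use the two results
\begin{equation}\label{eq:omega}
  \omega_1<2.372\qquad\text{and}\qquad\lim_{K\to\infty}(\omega_K-K)=1.
\end{equation}
The first is from~\cite{ADVXXZ}, and the second is due to G.~Lotti and F.~Romani~\cite{LR}.
For fixed~$K$ and $\eps>0$, two such matrices with entries in $\{0,\dots,N\}$ can be multiplied deterministically in time $\O(N^{\omega_K+\eps})$ and memory $\O(N^{K+1})$.
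This is done by applying one fixed bilinear algorithm recursively, see~\cite[Chapter~15]{BCS}. After clearing its denominators, all intermediate values are integers of $\O(\log N)$ bits.

\subsection{The batched algorithm}

A \defn{task} is a pair $(y,F)$ with $y\in\P(y,F)$. It also has a depth, a list~$L$, and an initially empty set~$G$ of labels, and it takes $\O(N)$ words.
A task is first \defn{running} and may then be \defn{waiting}.
We put $b=N^K$ and begin with the single running task $(\hat1,F_0)$ of depth~$0$.
The algorithm \Batch\ repeats the following \defn{round} until no task is left.

\begin{enumerate}[label=(\arabic*)]
\setlength{\itemsep}{3pt}
\item While fewer than~$b$ tasks are running and some task is waiting, choose a waiting task $(y,F)$ of largest depth and remove a label~$j$ from its set~$G$.
Start the task $(y\cap c_j,F)$, with its own copy of~$F$ and with depth larger by one.
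Then add~$j$ to the set~$F$ of the waiting task, and discard that task if its set~$G$ is empty.
\item Every running task submits one set. A task that has just started submits~$y$. Any other submits $x=y\cap c_j$, where~$j$ is the first entry of its list~$L$.
\item Compute the profiles of all submitted sets by one matrix multiplication.
\item A task that submitted~$y$ outputs~$y$ and takes for~$L$ all candidates of~$y$, sorted by decreasing~$p_y$.
A task that submitted~$x$ outputs $x\prec y$ and removes all~$l$ with $p_x(l)=p_y(l)$ from~$L$. It adds~$j$ to~$G$ if $p_x(l)<|x|$ for all $l\in F$.
\item A running task whose list is empty becomes waiting if $G\neq\emptyset$ and is discarded otherwise.
\end{enumerate}

We call a round \defn{full} if~$b$ sets are submitted.

\begin{lemma}\label{lem:schedule}
At any time, there are at most~$b$ tasks of each depth. At most $(r+1)(m+1)$ rounds are not full.
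\end{lemma}

\begin{proof}
The number of tasks of depth $d\geq1$ increases only when such a task is started.
At that moment the largest depth of a waiting task is $d-1$. So all tasks of depth~$d$ are running, and there are at most~$b$ of them, including the new one.

In step~(2) of a round that is not full, no task is waiting. Let~$d$ be the least depth of a running task.
Every task started later descends from a running one, and so has depth greater than~$d$.
A task runs for at most $m+1$ consecutive rounds.
Thus, from $m+1$ rounds later on, all running tasks have depth greater than~$d$.
Since depths lie in $\{0,\dots,r\}$, the rounds that are not full are covered by $r+1$ intervals of $m+1$ rounds.
\end{proof}

\begin{theorem}\label{thm:batch}
Fix an integer $K\geq1$ and $\eps>0$.
The algorithm \Batch\ outputs the admissible elements of~$\P$ and the cover relations $x\prec y$ with~$y$ admissible, each exactly once.
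It is deterministic and has memory consumption $\O(r\cdot N^{K+1})$ and runtime
\[
  \O\big(N^{\omega_K-K+\eps}\cdot(\eta+r\,m\,N^K)\big).
\]
\end{theorem}

\begin{proof}
By~\eqref{eq:profile} and Lemma~\ref{lem:greedy}, a task $(y,F)$ outputs~$y$ and each relation $x\prec y$ once. It collects in~$G$ the labels of the lower covers in $\P(y,F)$.
Order the lower covers so that these come first, in the order in which their tasks are started.
The started tasks then correspond to the non-empty parts $\P(x_i,F_i)$ in Lemma~\ref{lem:partition}. Correctness follows by induction on~$|y|$.

By Lemma~\ref{lem:schedule}, there are at most $(r+1)b$ tasks at any time, which gives the memory bound.
Each submitted set leads to exactly one output, so by~\eqref{eq:counts} there are $\varphi+\eta\leq2\eta+1$ submissions.
The number of rounds is therefore at most
\[
  (2\eta+1)/b+(r+1)(m+1).
\]
Step~(3) multiplies the matrix of indicator vectors of the submitted sets by the $n\times(m+k)$ incidence matrix, in time $\O(N^{\omega_K+\eps})$.
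With counting sort and one list of waiting tasks for each depth, the other steps take time $\O(bN)=\O(N^{\omega_K})$.
\end{proof}

\begin{corollary}\label{cor:almostlinear}
For every $\eps>0$ there are a constant~$C$ and a deterministic iterator with memory $\O(N^C)$ and runtime
\[
  \O(N^{1+\eps}\cdot\eta+N^C).
\]
After preprocessing in time $\O(N^C)$, the time between any two consecutive outputs, each an element or a cover relation, is $\O(N^{1+\eps})$.
\end{corollary}

\begin{proof}
By~\eqref{eq:omega}, we may choose~$K$ such that a round takes at most $T=\O(b\cdot N^{1+\eps})$ steps. Theorem~\ref{thm:batch} then gives the first claim.

For the second, we pass the outputs through a queue, as in~\cite{CR}. Put $B=\big((r+1)(m+1)+3\big)b$, and first run the algorithm until the queue holds~$B$ outputs or the algorithm terminates.
At each request, release one output. If the queue then holds fewer than~$B$, run $\lceil T/b\rceil$ further steps.
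Any $s\lceil T/b\rceil$ consecutive steps contain at least $s/b-2$ whole rounds. By Lemma~\ref{lem:schedule}, they produce at least $s-B+b$ outputs.
Counting from the last moment at which the queue held at least~$B$ outputs, we see that it does not run empty before the algorithm terminates. Its length is at most $B+\lceil T/b\rceil$.
\end{proof}

For $K=1$, Theorem~\ref{thm:batch} gives time $\O(N^{1.372})$ per cover relation and memory $\O(N^2\cdot r)$.
The bound $\omega_1\leq9/4$ of the recent preprint~\cite{OpenAI} would lower this exponent to $5/4+\eps$.

\begin{example}[Join of a cube and its dual]
The join of the $d$-cube and the $d$-dimensional cross-polytope is one of the benchmarks in~\cite{KS}.
It has $n=m=2^d+2d$ and $\alpha=\Theta(4^d)$. Its face lattice is the product of the two face lattices, so $\varphi=(3^d+1)^2$ and $\eta=\O(d\cdot\varphi)$.
The time bound per face is $\O(8^d)$ in~\cite{KS}, it is $\O(4^d)$ in Theorem~\ref{thm:runtime}, and it is $\O(2.6^d)$ in Theorem~\ref{thm:batch} with $K=1$.
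\end{example}

\subsection{Closed sets of matroids}

A lattice of flats can have far more cover relations than elements, as projective geometries show.
Here random fingerprints avoid paying for each cover relation.

\begin{proposition}\label{prop:matroid}
For every $\eps>0$ there are a constant~$C$ and a randomized algorithm with the following property.
Given the hyperplanes of a matroid of rank~$r$, with probability at least $1-1/N$ it lists each of the~$\varphi$ flats exactly once, in time $\O(r\cdot N^{1+\eps}\cdot\varphi+N^C)$ and memory $\O(N^C)$.
\end{proposition}

\begin{proof}
Let $[n]$ index the hyperplanes, and let~$c_j$ consist of the hyperplanes containing the point~$j$. Then~$\P$ is opposite to the lattice of flats, and the flat belonging to~$y$ can be read off~$p_y$.
By the exchange property, $y\cap c_j$ is a lower cover of~$y$ for \emph{every} candidate~$j$.
For a task $(y,F)$, call two candidates equivalent if they give the same cover. All indices in~$F$ are candidates, so a cover lies in $\P(y,F)$ if and only if its class avoids~$F$.
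It thus suffices to find the classes and to put into~$G$ one index from each class avoiding~$F$.

Choose $r+3$ independent, uniformly random weight functions $[n]\to[N]$. The fingerprint of a subset of~$[n]$ is the tuple of its total weights.
Two distinct sets have the same fingerprint with probability at most $N^{-r-3}$.
Every element of~$\P$ is an intersection of at most~$r$ generators, so $|\P|\leq N^r$.
With probability at least $1-1/N$, the fingerprints therefore separate all distinct sets $y\cap c_j$ and $y\cap c_l$, for all $y\in\P$ at once.

Now let each task run for $r+4$ rounds, in which it submits the indicator vector of~$y$ and its $r+3$ weighted versions.
It receives~$p_y$ and the fingerprints of all $y\cap c_j$, and it finds the classes by radix sort in time $\O(rN)$.
The analysis above applies with $(r+4)\varphi$ submissions, with $r+4$ in place of $m+1$, and with $\O(rN)$ words per task.
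\end{proof}

\section{A matching lower bound}
\label{sec:lower}

The \defn{strong exponential time hypothesis} (SETH), going back to~\cite{IP}, asserts that for every $\delta>0$ there is a~$w$ such that satisfiability of $w$-CNF formulas in~$v$ variables cannot be decided in time $\O(2^{(1-\delta)v})$.
We follow the split-and-list method of R.~Williams~\cite{Williams}.
It requires a polytope with few vertices and facets in which a constant fraction of the faces represent assignments.

\begin{lemma}\label{lem:polytope}
For integers $s>w\geq1$ and $q\geq3$, there is a polytope~$R$ with at most $s(q+1)$ facets and at most $(4q+4)^s$ faces such that
\begin{enumerate}
\item its vertices are indexed by the pairs $(T,\sigma)$ with $T\subseteq[s]$, $|T|=w$ and $\sigma\colon T\to[q]$,
\item for every $\xi\colon[s]\to[q]$, the set $x_\xi=\{(T,\xi|_T)\mid T\subseteq[s],\ |T|=w\}$ is the vertex set of a face.
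\end{enumerate}
For fixed $s$ and~$w$, its vertex-facet incidences can be computed in time $\O(q^{w+2})$.
\end{lemma}

\begin{proof}
Let $\Pi\subset\R^3$ be a pyramid with apex at height~$0$ over a $q$-gon at height~$1$ with vertices $u_1,\dots,u_q$. It has $q+1$ facets and $4q+4$ faces.
Let~$R$ be the intersection of the product~$\Pi^s$ with the hyperplane~$H$ on which the sum of the~$s$ heights is~$w$.
Every face of~$R$ is the intersection of~$H$ with a face of~$\Pi^s$, and every facet is the intersection with a facet. This gives the two bounds.

A vertex of~$R$ is a vertex of~$\Pi^s$ or an interior point of an edge that crosses~$H$.
The second case cannot occur, because the total heights of the endpoints of an edge are integers that differ by at most one.
So the vertices of~$R$ are the points with a vertex $u_{\sigma(i)}$ in the coordinates $i\in T$ and the apex in the others, where $|T|=w$.
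The face with vertex set~$x_\xi$ is cut out by the product of the edges from the apex to~$u_{\xi(i)}$.
Finally, the facets are the inclusion maximal proper vertex sets among the $s(q+1)$ sets cut out by the facets of~$\Pi^s$, and they are found by pairwise comparison.
\end{proof}

\begin{theorem}\label{thm:lower}
Assume SETH, and let $0<\eps\leq1$ and $C\geq1$.
No algorithm, given the vertex-facet incidences of a polytope with face lattice~$\P$ and a list of ignored sets, lists the admissible faces in time
\[
  \O\big(\alpha^{1-\eps}\cdot(nm)^C\cdot|\P|+\alpha^C\big).
\]
\end{theorem}

\begin{proof}
Suppose there is such an algorithm, where we may take~$C$ to be an integer.
Given~$w$, choose an integer~$t$ with
\begin{equation}\label{eq:t}
  (C+1)(w+1)\leq\eps t/2,
\end{equation}
and put $s=Ct$. Implied constants may depend on~$w$, $s$ and~$t$.

Let $\Phi$ be a $w$-CNF formula in $v>s+t$ variables.
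After adding fewer than $s+t$ unused variables, we split the variables into $s+t$ blocks of equal size.
We identify the assignments of one block with~$[q]$, so that $q\geq4$ and $q^{s+t}=\O(2^v)$.
A vertex $(T,\sigma)$ of the polytope~$R$ of Lemma~\ref{lem:polytope} is then an assignment of~$w$ of the first~$s$ blocks.
For each assignment~$\beta$ of the last~$t$ blocks, we introduce the ignored set
\[
  f_\beta=\{(T,\sigma)\mid\text{no clause of $\Phi$ has all its literals set to false by $\sigma$ and $\beta$}\}.
\]
A clause involves at most~$w$ of the first~$s$ blocks. Hence $x_\xi\subseteq f_\beta$ if and only if $(\xi,\beta)$ satisfies~$\Phi$.
So~$\Phi$ is unsatisfiable if and only if all~$q^s$ faces~$x_\xi$ are admissible. We decide this by running the algorithm and counting its outputs of this form.

The instance has
\[
  n=\O(q^w),\qquad m=\O(q),\qquad\alpha=\O(q^{t+w}),\qquad|\P|=\O(q^s).
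\]
We suppress factors polynomial in~$v$.
The instance is constructed in time $\O(q^{t+w+2})$, which also suffices to discard the facets contained in ignored sets if the input format of~\cite{KS} is required.
Inspecting the outputs takes time $\O(q^{s+w})$, and the algorithm itself takes time
\[
  \O\big(q^{(1-\eps)(t+w)+C(w+1)+s}+q^{s+Cw}\big).
\]
By~\eqref{eq:t}, each of these four exponents is at most
\[
  s+t-\frac{\eps t}{2}=\Big(1-\frac{\eps}{2C+2}\Big)(s+t).
\]
We thus decide satisfiability in time $\O(2^{(1-\delta)v})$ for $\delta=\eps/(2C+3)$. As~$\delta$ does not depend on~$w$, this contradicts SETH.
\end{proof}

Since $N\leq\alpha$ and $\eta\leq m\,|\P|$, we obtain the following.

\begin{corollary}
Assume SETH. The factor~$\alpha$ in Theorem~\ref{thm:runtime} cannot be replaced by $\alpha^{1-\eps}$, and the factor $N^{1+\eps}$ in Corollary~\ref{cor:almostlinear} cannot be replaced by $N^{1-\eps}$, for any $\eps>0$.
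\end{corollary}

\begin{remark}\label{rem:open}
Two questions are not settled here.
The first is whether time $\O(N^{1+\eps})$ per \emph{element} is possible with polynomial memory for all lattices. We obtain this when $\eta\leq N^{o(1)}|\P|$ and, with randomization and a factor~$r$, for matroids.
The second concerns the case without ignored sets, to which Theorem~\ref{thm:lower} does not apply. If each output is written as incidence vectors over the ground set and the generators, then Corollary~\ref{cor:almostlinear} is still optimal up to the factor~$N^\eps$ and the additive term. For more compact output we have no matching lower bound.
\end{remark}

\end{document}
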